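\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Line partitions of internal points: a short proof]{A short proof of the classification of line partitions of internal points to a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\def\cC{\mathrm C}
\def\cL{\mathcal L}
\def\fq{{\mathbb F}_q}
\def\fqq{{\mathbb F}_{q^2}}
\def\bP{{\mathbb P}}

\begin{document}

\begin{abstract}
Giulietti classified the sets of lines that partition the internal
points to a conic in $PG(2,q)$, $q$ odd. They come from the pencil at
an external point, from the pencil at a point of the conic, or from a
Baer subplane. His proof depends on two classification theorems of
Aguglia and Korchm\'aros on blocking sets. We give a short,
self-contained proof that needs neither these theorems nor the list of
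subgroups of $PGL(2,q)$. The main tool is an identity which expresses
the product of the equations of the lines through a polynomial in one
variable. We also point out that for $q=3$ the inscribed triangles
must be added to the list.
\end{abstract}

\maketitle

\section{Introduction}

The study of pointsets meeting certain lines of a conic exactly once
goes back to the following result of Segre and Korchm\'aros \cite{KS},
obtained for even $q$ also by Bruen and Thas \cite{BT}.

\begin{theorem}
In $PG(2,q)$, the only pointsets with exactly one point on each secant
and on each tangent of an irreducible conic are the external lines.
\end{theorem}

Giulietti \cite{G} solved the corresponding problem for the external
lines when $q$ is odd, working in the dual setting. From now on $q$ is
a power of an odd prime $p$, and $\cC$ is an irreducible conic in
$PG(2,q)$. A {\em line partition} is a set $\cL$ of lines such that
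every internal point to $\cC$ lies on exactly one of them. Tangents
contain no internal points and are not admitted in $\cL$.

The purpose of this note is to give an elementary proof of
Giulietti's classification, in the following form.

\begin{theorem}\label{main}
For every line partition $\cL$, one of the following holds.
\begin{itemize}
\item[(a)] $\cL$ is the set of the $q-1$ non-tangent lines through an
external point.
\item[(b)] $\cL$ is the set of the $q$ non-tangent lines through a
point of $\cC$.
\item[(c)] $q$ is a square, and $\cL$ is the set of the $q$
non-tangent lines of a Baer subplane meeting $\cC$ in $\sqrt q+1$
points.
\item[(d)] $q=3$, and $\cL$ is the set of sides of a triangle
inscribed in $\cC$.
\end{itemize}
\end{theorem}

Case (d) is missing from the statement in \cite{G}, but it does occur.
For $q=3$ there are three internal points and each secant contains one
of them. The sides of an inscribed triangle meet only on $\cC$, so
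they contain three different internal points. (In the proof of
\cite[Lemma 3.3]{G}, this is the solution $t=3$, $m=0$ of
$t(q-1)/2=q-m$.) For $q>3$, Theorem \ref{main} is exactly the theorem
of \cite{G}.

The proof in \cite{G} has three branches. Partitions of size $q-1$ are
obtained from the classification of the smallest blocking sets of
external lines, due to Aguglia and Korchm\'aros \cite{AK1}. That
result rests on a study of the polynomials vanishing at all internal
points and on the classification of the subgroups of $PGL(2,q)$.
Partitions of size $q$ are obtained from a second classification
\cite{AK2} when $q\equiv1\pmod4$, and from a separate counting
argument when $q\equiv3\pmod4$.

Here one polynomial identity serves for all three branches, and we
assume only the basic facts on conics found in \cite{H}. The idea of
using polynomials that vanish at the internal points, together with
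subgroups of $PGL(2,q)$, comes from \cite{AK1}. The two preliminary
counts, Lemmas \ref{size} and \ref{cover}, are adapted from \cite{G}
and are proved in full. The simplification comes from writing the
polynomials in terms of the two roots of a quadratic. This yields the
identity of Lemma \ref{identity}, whose terms of lowest degree give
all the incidence information we need. The only group to be examined
is a subgroup of $\fq^*$.

\section{Internal points as conjugate pairs}

In this section we choose coordinates and prove the identity.

Let $\bP=\fq\cup\{\infty\}$. Identify the point $(X_0:X_1:X_2)$ with
the quadratic $X_0T^2-X_1T+X_2$, and denote it by the unordered pair
$[x,y]$ of its roots in $\fqq\cup\{\infty\}$. Thus, for finite $x,y$,
$$
[x,y]=(1:x+y:xy),\qquad [x,\infty]=(0:1:x),\qquad
[\infty,\infty]=(0:0:1).
$$
We may take $\cC$ to be $X_1^2=4X_0X_2$. Its points are the $[t,t]$
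with $t\in\bP$, and we refer to $[t,t]$ simply as $t$. The tangent at
$t$ consists of the points $[s,t]$ with $s\in\bP$. Hence the external
points are the $[s,t]$ with $s\ne t$ in $\bP$, and the internal points
are the $[z,z^q]$ with $z\in\fqq\setminus\fq$. A fractional linear map
over $\fq$, applied to both roots, gives a projectivity preserving
$\cC$. So any two points of $\cC$ may be taken as $0$ and $\infty$.

We represent the line $aX_2+bX_1+cX_0=0$ by the polynomial
$$
\ell(x,y)=axy+b(x+y)+c=(ax+b)y+(bx+c).
$$
The line passes through $\infty$ if and only if $a=0$. For $t\in\fq$,
it passes through $[t,\infty]$ if and only if $at+b=0$. It is a
tangent if and only if $b^2=ac$. If it is not a tangent, then the
polynomial $\ell$ is irreducible, the map
$$
\sigma_\ell(x)=-\frac{bx+c}{ax+b}
$$
permutes $\bP$, and for $s,t\in\bP$ the point $[s,t]$ lies on $\ell$
if and only if $\sigma_\ell(s)=t$.

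The {\em lowest form} of a non-zero polynomial is its non-zero
homogeneous part of least degree.

\begin{lemma}\label{identity}
Let $H\in\fq[x,y]$ be non-zero, of degree at most $q$ in each variable
and of total degree at most $2q-2$. Suppose that
$H(y,x)=\varepsilon H(x,y)$ with $\varepsilon=\pm1$, and that
$H(z,z^q)=0$ for all $z\in\fqq$. If $A(x)$ is the coefficient of $y^q$
in $H$, then
\begin{equation}\label{id}
H(x,y)=(y^q-x)A(x)+\varepsilon(x^q-y)A(y).
\end{equation}
Moreover, if $A$ vanishes to order $k\ge0$ at $t\in\fq$, then the
lowest form of $H(x+t,y+t)$ is a multiple of
$x^{k+1}+\varepsilon y^{k+1}$ by a non-zero constant.
\end{lemma}

\begin{proof}
We have $\deg A\le q-2$, and the coefficient of $x^q$ in $H$ is
$\varepsilon A(y)$. So the difference $R$ of the two sides of
(\ref{id}) has degree at most $q-1$ in each variable. The polynomial
$R(Z,Z^q)$ has degree at most $q^2-1$ and vanishes on $\fqq$, hence it
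is zero. Since the exponents $i+qj$ with $0\le i,j\le q-1$ are
distinct, $R=0$.

For $t\in\fq$, identity (\ref{id}) gives
$$
H(x+t,y+t)=(y^q-x)A(x+t)+\varepsilon(x^q-y)A(y+t).
$$
If $A(x+t)$ has lowest form $\alpha x^k$, then the right-hand side has
lowest form $-\alpha(x^{k+1}+\varepsilon y^{k+1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cL$ be a line partition. For $t\in\bP$, let $m_t$ be the number
of lines of $\cL$ through the point $t$ of $\cC$. We begin with two
counts.

\begin{lemma}\label{size}
Either $\#\cL=q-1$ and $\sum_t m_t=q-1$, or $\cL$ consists of $q$
secants and $\sum_t m_t=2q$.
\end{lemma}

\begin{proof}
There are $q(q-1)/2$ internal points, with $(q-1)/2$ on each secant
and $(q+1)/2$ on each external line. If $\cL$ has $h$ secants and $k$
external lines, then $(q-h)\frac{q-1}2=k\frac{q+1}2$. The two
fractions are coprime integers, so $(h,k)$ is $(q,0)$ or
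$(\frac{q-1}2,\frac{q-1}2)$. Finally, $\sum_t m_t=2h$.
\end{proof}

The next proof condenses the parity arguments of
\cite[Lemmas 2.4, 3.3 and 3.6]{G}.

\begin{lemma}\label{cover}
If $\#\cL=q$ and some $m_t$ is zero, then case {\rm (d)} holds.
\end{lemma}

\begin{proof}
We may assume $m_\infty=0$. Let $Q$ be the set of non-zero squares of
$\fq$, and let $\chi$ be the quadratic character, with $\chi(0)=0$.
Each line of $\cL$ is a secant missing $\infty$, so it has an equation
$(x-v)(y-v)=d$ with $v\in\fq$ and $d\in Q$. Let $\varphi(d)$ be the
number of lines of $\cL$ with a given $d$, so that
$\sum_d\varphi(d)=q$.

Take a non-square $\nu\in\fq$ and $w\in\fqq$ with $w^2=\nu$. The $q$
points $[u+w,u-w]$, $u\in\fq$, are internal. The line above contains
those with $(u-v)^2=d+\nu$, and there are $1+\chi(d+\nu)$ of them.
Summing over $\cL$ we get
\begin{equation}\label{char}
\sum_{d\in Q}\varphi(d)\chi(d+\nu)=0
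\qquad\text{for every non-square }\nu.
\end{equation}
A sum of $q$ terms $\pm1$ is odd, so $d+\nu=0$ for some $d\in Q$.
Hence $-1$ is a non-square, and $-\nu$ ranges over $Q$.

For $\lambda\in Q$ put $\psi(d)=\varphi(\lambda d)-\varphi(d)$. Then
$\sum_d\psi(d)=0$, and $\psi$ satisfies (\ref{char}) in place of
$\varphi$, as $\chi(d+\nu)=\chi(\lambda d+\lambda\nu)$. Subtracting
these two relations modulo $2$ shows that $\psi(-\nu)$ is even for
every non-square $\nu$. So $\psi/2$ is an integer function satisfying
the same relations. By repetition, the values of $\psi$ are divisible
by every power of $2$, that is, $\psi=0$.

Thus $\varphi$ is constant, so $(q-1)/2$ divides $q$, and $q=3$. The
three secants missing $\infty$ are then the sides of a triangle.
\end{proof}

From now on we exclude case (d), and we put
$\delta=q-\#\cL\in\{0,1\}$. By Lemma \ref{size}, there is some
$s\in\bP$ with $m_s+\delta\ge2$.

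\begin{lemma}\label{key}
Let $s,t\in\bP$ be distinct, with $m_s+\delta\ge2$. Then
\begin{itemize}
\item[(i)] exactly $m_t+\delta-1$ lines of $\cL$ pass through $[s,t]$;
\item[(ii)] $(x-y)^\delta(x+y)^{m_t}
=x^{m_t+\delta}+(-1)^\delta y^{m_t+\delta}$ in $\fq[x,y]$.
\end{itemize}
Furthermore, $\cL$ is the only line partition with the given family of
numbers $(m_t)_{t\in\bP}$.
\end{lemma}

\begin{proof}
Take $s=\infty$, and let
$$
H(x,y)=(y-x)^\delta\prod_{\ell\in\cL}\ell(x,y),\qquad
\varepsilon=(-1)^\delta .
$$
Then $H(y,x)=\varepsilon H(x,y)$, the degree of $H$ in each variable
is $q$, and its total degree is $2q-m_\infty-\delta\le2q-2$. For
$z\in\fqq\setminus\fq$ we have $H(z,z^q)=0$, since $\cL$ covers the
internal points. For $z\in\fq$ the same holds by Lemma \ref{cover} if
$\delta=0$, and because of the factor $y-x$ if $\delta=1$. So Lemma
\ref{identity} applies, with
$$
A(x)=\prod_{\ell\in\cL}(a_\ell x+b_\ell),
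$$
where $a_\ell,b_\ell$ are the coefficients $a,b$ of $\ell$. The order
$k$ of $A$ at $t\in\fq$ is the number of lines of $\cL$ through
$[t,\infty]$.

Now
$$
\ell(x+t,y+t)=\ell(t,t)+(a_\ell t+b_\ell)(x+y)+a_\ell xy.
$$
Here $\ell(t,t)$ and $a_\ell t+b_\ell$ are not both zero, for
otherwise $\ell$ would be the tangent at $t$. Hence the lowest form of
$H(x+t,y+t)$ is proportional to $(x-y)^\delta(x+y)^{m_t}$. By Lemma
\ref{identity} it is also proportional to
$x^{k+1}+\varepsilon y^{k+1}$. Both polynomials are monic in $x$, so
they are equal and $k+1=m_t+\delta$. This proves (i) and (ii).

Finally, the numbers $m_t$ determine $\delta$ by Lemma \ref{size}. By
(i) they determine $A$ up to a constant factor, and hence $H$ by
(\ref{id}). The lines of $\cL$ are recovered as the irreducible
factors of $H/(y-x)^\delta$.
\end{proof}

We now treat the two possible sizes in turn.

\begin{proposition}\label{small}
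If $\#\cL=q-1$, then case {\rm (a)} holds.
\end{proposition}

\begin{proof}
Suppose that $m=m_t\ge1$. A line of $\cL$ through $t$ meets $\cC$ in a
second point $s$, and $m_s\ge1$. By Lemma \ref{key}(ii),
$$
(x-y)(x+y)^m=x^{m+1}-y^{m+1}.
$$
The coefficient of $x^my$ gives $m\equiv1\pmod p$. So $p\nmid m+1$,
and the right-hand side has no repeated factor. Therefore $m=1$.

As $\sum_t m_t=q-1$, it follows that $m_t=0$ for exactly two points
$t_1,t_2$, and $m_t=1$ for all the others. The non-tangent lines
through the external point $[t_1,t_2]$ form a line partition with the
same numbers. By Lemma \ref{key}, this partition is $\cL$.
\end{proof}

\begin{proposition}\label{large}
If $\#\cL=q$, then case {\rm (b)} or case {\rm (c)} holds.
\end{proposition}

\begin{proof}
Let $S=\{t\in\bP\mid m_t\ge2\}$. By Lemma \ref{cover}, $m_t=1$ for
$t\notin S$. For distinct $s,t\in S$, Lemma \ref{key}(i) counts the
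lines through $[s,t]$ both as $m_t-1$ and as $m_s-1$. So $m_t$ has a
constant value $m$ on $S$, and Lemma \ref{size} gives
\begin{equation}\label{count}
(m-1)\,\#S=q-1.
\end{equation}
Also, $\sigma_\ell(S)=S$ for every $\ell\in\cL$. Indeed, if $s\in S$
and $t=\sigma_\ell(s)\ne s$, then $\ell$ passes through $[s,t]$, and
so $m_t-1\ge1$.

If $\#S=1$, then $m=q$ and (b) holds. Otherwise, choose any two points
of $S$ and take them as $0$ and $\infty$. Lemma \ref{key}(ii) gives
$(x+y)^m=x^m+y^m$, so $p$ divides $m$. In particular $m\ge3$.

The $m$ lines of $\cL$ through $\infty$ have equations $x+y=u$, with
$u$ in a set $U\subseteq\fq$ of size $m$. Since $u=\sigma_\ell(0)$, we
have $U\subseteq S$. The $m-1$ lines of $\cL$ through $[0,\infty]$
have equations $xy=c$ with $c\ne0$, and the corresponding maps
$x\mapsto c/x$ preserve $S$. Composing one of these maps with each of
them, we see that the group
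$$
\Lambda=\{\lambda\in\fq^*\mid\lambda S=S\}
$$
has order at least $m-1$.

For $\lambda\in\Lambda$, the projectivity
$[x,y]\mapsto[\lambda x,\lambda y]$ takes $\cL$ to a line partition
with the same numbers $m_t$. By Lemma \ref{key} it preserves $\cL$,
and so $\lambda U=U$. Thus $U\setminus\{0\}$ is a union of cosets of
$\Lambda$. If $0\notin U$, then $\#\Lambda$ divides $m$ and exceeds
$m/2$, so it equals $m$. This is impossible, since $p$ divides $m$ and
$\#\Lambda$ divides $q-1$. Therefore
$$
\#\Lambda=m-1,\qquad U=\{0\}\cup u_0\Lambda
\quad\text{for some }u_0\in\fq^*.
$$

In particular $\cL$ contains the line $x+y=0$, which joins $0$ and
$\infty$. These were two arbitrary points of $S$, so any two points of
$S$ are joined by a line of $\cL$. Hence $\#S\le m+1$, which forces
$S=U\cup\{\infty\}$. Now (\ref{count}) gives $q=m^2$, and $\Lambda$,
having order $m-1$, is the multiplicative group of the subfield
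${\mathbb F}_m$. After dividing the parameter by $u_0$, we have
$S={\mathbb F}_m\cup\{\infty\}$.

For $\ell\in\cL$, the map $\sigma_\ell$ sends $0,1,\infty$ into
${\mathbb F}_m\cup\{\infty\}$, so its matrix is proportional to a
matrix over ${\mathbb F}_m$. Hence $\ell$ is a line of the Baer
subplane $PG(2,m)$. This subplane meets $\cC$ in the $m+1$ points of
$S$, and the tangents at these points are among its $m^2+m+1$ lines.
Its remaining $m^2=q$ lines must be those of $\cL$, and (c) holds.
\end{proof}

Lemmas \ref{size} and \ref{cover}, together with Propositions
\ref{small} and \ref{large}, prove Theorem \ref{main}.

\begin{thebibliography}{9}

\bibitem{AK1} A. Aguglia, G. Korchm\'aros, {\em Blocking sets of
external lines to a conic in $PG(2,q)$, $q$ odd}, Combinatorica
{\bf 26}, 379--394 (2006).

\bibitem{AK2} A. Aguglia, G. Korchm\'aros, {\em Blocking sets of
nonsecant lines to a conic in $PG(2,q)$, $q$ odd}, Journal of
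Combinatorial Designs {\bf 13}, 292--301 (2005).

\bibitem{BT} A. Bruen, J.A. Thas, {\em Flocks, chains and
configurations in finite geometries}, Atti Accad. Naz. Lincei Rend.
Cl. Sci. Fis. Mat. Natur. (8) {\bf 59}, 744--748 (1975).

\bibitem{G} M. Giulietti, {\em Line partitions of internal points to a
conic in $PG(2,q)$}, arXiv:math/0607118 (2006). All references are to
this version.

\bibitem{H} J.W.P. Hirschfeld, {\em Projective Geometries over Finite
Fields}, Clarendon Press, Oxford (1998).

\bibitem{KS} B. Segre, G. Korchm\'aros, {\em Una propriet\`a degli
insiemi di punti di un piano di Galois caratterizzante quelli formati
dai punti delle singole rette esterne ad una conica}, Atti Accad. Naz.
Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) {\bf 62}, 613--619 (1977).

\end{thebibliography}
\end{document}
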